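# Optimal rates for the numerical simulation of convex quadratic BSDEs with unbounded terminal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast Markovian backward stochastic differential equations (BSDEs) with a convex quadratic driver and unbounded data can be discretized in time. The diffusion coefficient is bounded, Lipschitz and possibly degenerate. We first bound the energy of the optimal control under the optimal measure, which replaces the usual BMO estimates. We then show that a truncated Euler scheme has the optimal mean square error $n^{-1}$ if the data are sublinear or globally Lipschitz, if the driver is coercive, or if the noise is additive or elliptic. For general data of growth $|x|^p$, $1\le p<2$, the error is at most $C\exp(-c(\log n)^{2-p})$. Finally, an exponential indifference pricing example shows that no scheme on any deterministic grid can improve this order. In particular, for $p>1$ there is in general no polynomial rate.

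## 1. Introduction

BSDEs whose driver grows quadratically in $z$ describe exponential utility maximization, indifference prices and entropic risk measures [12]. Kobylanski [16] solved them for bounded terminal conditions. Many payoffs are unbounded, and Briand and Hu [5] proved existence, uniqueness and stability under exponential moment conditions when the driver is convex in $z$ (see also [8]). Their theory covers the system

$$
\begin{aligned}
X_t&=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s,
\end{aligned}\tag{1.1}
$$

with $b,\sigma$ Lipschitz, $\sigma$ bounded, and $|g(x)|\le C(1+|x|^p)$ for some $p<2$. We ask how fast this system can be discretized in time. All errors below are mean square errors for $n$ time steps.

For Lipschitz drivers the answer is $n^{-1}$ [3, 22]. For quadratic drivers and bounded $g$, Imkeller and dos Reis [14] truncated the driver and obtained logarithmic rates. Richou [18] reached $n^{-\alpha+\eta}$, for every $\eta>0$, when $g$ is $\alpha$-Hölder, the drift is bounded and the noise is additive. Turkedjiev [21] studied Hölder data with elliptic noise. Chassagneux and Richou [6] obtained $n^{-1+\eta}$ for bounded Lipschitz $g$ and state-dependent $\sigma$, and singular drifts are considered in [17]. For unbounded $g$, the only rates known to us are those of Richou [19]. They need no convexity, but they rest on a bound $|Z_t|\le C(1+|X_t|^r)$. For unbounded data and an arbitrary horizon, that bound is established there when $\sigma$ does not depend on $x$.

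The difficulty already appears when $f=f(z)$. Formally,

$$\nabla_xY_0=\mathbb E^{\mathbb Q}[\nabla g(X_T)\nabla X_T],$$

where $W$ has drift $a=\nabla f(Z)$ under $\mathbb Q$. If $\sigma$ depends on $x$, then $\nabla X_T$ may be as large as $\exp(K\int_0^T|a_s|ds)$. For bounded $g$, BMO theory gives $d\mathbb Q/d\mathbb P\in L^{1+\eta}$ for some $\eta>0$, and this factor is harmless. For unbounded $g$ that theory is not available. Our substitute is the estimate

$$\mathbb Q\Big(\int_0^T|a_s|\,ds>L\Big)\le C\exp(-cL^{2-p}),\tag{1.2}$$

which we prove for the BSDE and for its discretization (Proposition 3.2). It beats every factor $e^{KL}$ when $p<1$. We show that this threshold belongs to the problem and not to the method.

* The error of a truncated Euler scheme is $O(n^{-1})$ if $p<1$. The same holds for globally Lipschitz data, and more generally if their gradients grow like $|x|^r$ with $r<1/2$. It holds for every $p<2$ if $f$ is coercive in $z$, or if the noise is additive or elliptic (Theorem 4.1).
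* Without these conditions, for $1\le p<2$, the error of the same scheme is at most
$$C\exp\big(-c(\log n)^{2-p}\big).\tag{1.3}$$
* The order (1.3) cannot be improved by any scheme on any deterministic grid, even for $f(z)=z_1^2/2$ (Theorem 5.1). This is the driver of exponential indifference pricing with one traded and one nontraded Brownian motion. For $p>1$, Zhang's path regularity then fails at every polynomial rate, and the price is not a Hölder function of the initial state.

For $p=1$ the rate (1.3) is polynomial, with an exponent that depends on the constants of the problem. A dependence of this kind appears in the general bound of [18], where it can be removed if the drift is bounded. Here it is unavoidable.

The truncation of the Brownian increments, and its use to define discrete changes of measure, come from [6]. Convex duality is used for unbounded quadratic BSDEs in [8] and for their discrete analogues in [7]. Estimates under the optimal measure are used for a maximum principle in [13]. The Garsia–Neveu lemma is applied to quadratic BSDEs in [2], and the better integrability of $Z$ for coercive drivers appears in [10]. In the elliptic case we adapt the damping of [20] and the coupling by change of measure of [1]. Our example shares its organization in successive phases with the slowly converging SDEs of [15] (see also [11]). Those SDEs are not globally Lipschitz. Ours is, and the loss is caused by the driver.

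Section 2 contains the assumptions and the known results that we use. Section 3 proves the energy estimate, a bound for $Z$ and a path regularity theorem. The scheme is analyzed in Section 4, and the lower bound is proved in Section 5.

## 2. Preliminaries

### 2.1. Notation

The Brownian motion $W$ is $m$-dimensional, $(\mathcal F_t)$ is its augmented filtration, and $\mathbb E_t=\mathbb E[\cdot|\mathcal F_t]$. The process $X$ takes values in $\mathbb R^d$. Vectors and matrices carry the Euclidean norm. For a process $U$, $|U|_\infty$ is the supremum of $|U_s|$ over time. We write $\|\cdot\|_\ell$ for the $L^\ell$ norm under the probability in force.

We set $h=T/n$, $t_k=kh$, and $\underline s=t_k$ for $s\in[t_k,t_{k+1})$. The constants $C,c>0$ may change from line to line. They depend on $T,d,m$, the constants in the assumptions and, where relevant, the order of a moment. They do not depend on $n$ or, unless stated otherwise, on starting points.

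### 2.2. Some results on martingales and convex functions

**Lemma 2.1** (Garsia–Neveu, [9, Chapter VI]). *Let $A$ be continuous, adapted and nondecreasing, with $A_0=0$, and let $\Xi\ge0$. If $\mathbb E_\nu[A_T-A_\nu]\le\mathbb E_\nu[\Xi]$ for every stopping time $\nu$, then $\|A_T\|_\ell\le\ell\|\Xi\|_\ell$ for all $\ell\ge1$.*

**Lemma 2.2.** *If $dU=\alpha\,ds+\Pi\,dB$ for a Brownian motion $B$, then*

$$\Big\|\int_0^T|U_s-U_{\underline s}|^2ds\Big\|_\ell\le Ch\Big\|\Big(\int_0^T|\alpha|\,ds\Big)^2+\int_0^T|\Pi|^2ds\Big\|_\ell.$$

*Proof.* The drift part is immediate. The martingale part is $\int_0^h\sum_k|\int_{t_k}^{t_k+v}\Pi\,dB|^2dv$. For fixed $v$, the sum is the square function of a discrete martingale. Apply the discrete and continuous Burkholder–Davis–Gundy (BDG) inequalities. ∎

Let $G$ be convex on $\mathbb R^m$ with $|G(z)|\le K(1+|z|^2)$, and let $G^*$ be its Legendre transform. Then $G^*(q)\ge|q|^2/(4K)-K$ for every $q$. For $q\in\partial G(z)$,

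$$G^*(q)=q\cdot z-G(z),\qquad |q|\le7K(1+|z|).\tag{2.1}$$

The last bound follows by taking an increment of length $1+|z|$ in the direction of $q$. We always select the subgradient of least norm, which is a measurable choice.

### 2.3. The forward–backward system

Put $F(t,x,y,z)=f(t,x,y,z)-f(t,x,y,0)$. The following assumptions hold throughout, for some $K\ge1$ and $p\in[0,2)$.

**(HX0)** We have $|b(t,0)|+|\sigma(t,x)|\le K$ and

$$
\begin{aligned}
|b(t,x)-b(t',x')|&\le K\big(|x-x'|+(1+|x|)|t-t'|^{1/2}\big),\\
|\sigma(t,x)-\sigma(t',x')|&\le K\big(|x-x'|+|t-t'|^{1/2}\big).
\end{aligned}
$$

**(HY0)** The driver $f$ is convex in $z$ and $K$-Lipschitz in $y$. Moreover $|g(0)|+|f(t,0,0,0)|\le K$, $|F|\le K(1+|z|^2)$, and

$$|g(x)-g(x')|+|f(t,x,y,z)-f(t',x',y,z)|\le K(1+|x|+|x'|)^K(1+|z|^2)\big(|x-x'|+|t-t'|^{1/2}\big).$$

**(HG$_p$)** For some $\bar p\in[p\vee1,2)$,

$$|g(x)-g(x')|+|f(t,x,y,0)-f(t,x',y,0)|\le K\big(1+|x|^p+|x-x'|^{\bar p}\big).$$

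*Example.* Assumption (HG$_p$) holds if $|g(x)|+|f(t,x,y,0)-f(t,0,y,0)|\le C(1+|x|^p)$. It holds with $p=0$ if $g$ and $f(t,\cdot,y,0)$ are globally Lipschitz. If their gradients are bounded by $C(1+|x|^r)$ with $r<1$, Young's inequality gives it for every $p\in(2r,2)$. Concave drivers are covered by a change of sign.

**Theorem 2.3** ([5, Propositions 1 and 7, Theorem 5, Corollary 6]). *Consider a BSDE with terminal value $\xi$ whose driver is convex in $z$, $K$-Lipschitz in $y$ and bounded by $\alpha_t+K|y|+K|z|^2$. Suppose that $|\xi|+\int_0^T\alpha\,ds$ has all exponential moments. There is a unique solution for which $|Y|_\infty$ has all exponential moments and $\int_0^T|Z|^2ds$ has all moments. The comparison theorem holds, and*

$$|Y_t|\le\frac1{2K}\log\mathbb E_t\exp\Big(2Ke^{KT}\Big(|\xi|+\int_t^T\alpha\,ds\Big)\Big).\tag{2.2}$$

*If terminal values and drivers converge pointwise, with uniform bounds on $K$ and on the exponential moments, then $|Y^j-Y|_\infty$ and $\int_0^T|Z^j-Z|^2ds$ tend to $0$ in every $L^\ell$.*

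This applies to (1.1), because $|X|_\infty$ has Gaussian tails. As usual, we write $Y_t=u(t,X_t)$.

We call the data *regular* if $b,\sigma$ are smooth in $x$ with bounded derivatives, $g,f$ are $C^1$ in the space variables, (HG$_0$) holds with some constant, and $g$, $\nabla g$, $f(t,x,0,0)$ and $\nabla_xf/(1+|z|^2)$ are bounded.

**Theorem 2.4** ([4]). *For regular data, $\int Z\cdot dW$ is a BMO martingale, $u$ and $\nabla u$ are continuous, and $Z_t=\nabla u(t,X_t)\sigma(t,X_t)$. The solution is differentiable in $x$, the variables $|\nabla Y|_\infty$ and $\int_0^T|\nabla Z|^2ds$ have all moments, $\nabla Y_t=\nabla u(t,X_t)\nabla X_t$, and*

$$d\nabla Y=-(\nabla_xf\,\nabla X+\partial_yf\,\nabla Y)\,dt+\sum_i\nabla Z^i\,(dW^i-\partial_{z_i}f\,dt).\tag{2.3}$$

In the proofs of Sections 3 and 4 the data are regular. No estimate depends on the constants in this definition, and Appendix B removes the restriction.

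## 3. Some estimates under the optimal measure

We fix one of the following five cases.

* **(A)** $p<1$.
* **(B)** $F\ge|z|^2/K-K$.
* **(C)** $\sigma$ does not depend on $x$.
* **(D)** $\sigma\sigma^\top\ge I_d/K$.
* **(E)** $1\le p<2$, with no further assumption.

In cases (A)–(D) we set $\delta=0$ and $\hat\sigma=\sigma$. In case (E) we add $d$ coordinates to $W$ and $d$ zero columns to $\sigma$, and let $f$ ignore the new coordinates of $z$. For $\delta\in(0,1]$, we obtain $\hat\sigma$ by replacing the zero columns with $\delta I_d$. In all cases, $\hat u$ is the function associated with $(b,\hat\sigma,f,g)$. Constants do not depend on $\delta$.

Let $R\ge1$ bound the norms of the starting points under consideration. Put $w=e^R$ in cases (A) and (B), $w=R$ in cases (C) and (D), and $w=R/\delta$ in case (E). A random variable $\Xi$ is *polynomial* if $\|\Xi\|_\ell\le C_\ell R^{C_\ell}$ for all $\ell$. It is *tame* if $\|\Xi\|_\ell\le C_\ell w^{C_\ell}$ for all $\ell$. Both classes are stable under sums and products.

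### 3.1. A pathwise bound for the increments of $Y$

For a continuous process $I$ with $I_0=0$ and for $t\le s$, set

$$S_t=R+\sup_{v\le t}|I_v|,\qquad\Delta_{t,s}=\sup_{t\le v\le s}|I_v-I_t|,\qquad\Theta_{t,s}=S_t^p+\Delta_{t,s}^{\bar p}.$$

We shall use the following property of a process $V$:

$$|V_0|\le CR^2,\qquad|V_s-V_t|\le C\,\Theta_{t,s}\quad\text{for all }t\le s.\tag{3.1}$$

**Lemma 3.1.** *The process $V_t=Y_t+\int_0^tf(s,X_s,Y_s,0)\,ds$ satisfies (3.1) with $I=\int\sigma(s,X_s)\,dW_s$. Moreover $|Y_t|\le CS_t^2$.*

*Proof.* Fix $t$. On $[t,T]$ solve the ordinary differential equations

$$\bar x'=b(s,\bar x),\quad\bar x_t=X_t,\qquad\bar y'=-f(s,\bar x,\bar y,0),\quad\bar y_T=g(\bar x_T).$$

The solutions are $\mathcal F_t$-measurable. Gronwall's lemma gives $|\bar x|\le CS_t$, $|\bar y|\le CS_t^{\bar p}$ and $|X_s-\bar x_s|\le C\Delta_{t,s}$.

By (HG$_p$), $Y-\bar y$ solves a BSDE with terminal value bounded by $C\Theta_{t,T}$ and driver bounded by $C\Theta_{t,s}+K|y|+K|z|^2$. Given $\mathcal F_s$, the variable $\Delta_{s,T}$ has uniformly Gaussian tails. Since $\bar p<2$, (2.2) yields $|Y_s-\bar y_s|\le C\Theta_{t,s}$. The result follows from

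$$V_s-V_t=(Y-\bar y)_s-(Y-\bar y)_t+\int_t^s\big(f(v,X_v,Y_v,0)-f(v,\bar x_v,\bar y_v,0)\big)\,dv.\qquad∎$$

### 3.2. The energy estimate

**Proposition 3.2.** *Let $B$ be a Brownian motion under some probability, and let $\tau\le T$ be a stopping time. Suppose that on $[0,\tau]$*

$$dI=\varsigma\,(a\,ds+dB),\qquad dV=\mu\,ds+\zeta\cdot dB,\qquad|\varsigma|\le C_0,$$

*and that (3.1) holds. Suppose also that $|a|^2\le C_0(\mu+\epsilon)$, where $\epsilon\ge0$ and $\int_0^\tau\epsilon\,ds\le C_0$. Then $A=\int_0^\tau|a|^2ds$ satisfies*

$$\|A\|_\ell\le C\big(\ell R^p+\ell^{2/(2-p)}\big),\qquad\ell\ge1.\tag{3.2}$$

*If in addition $|\zeta|^2\le C_0(\mu+\epsilon)$, then*

$$\|A\|_\ell\le C(R^p+\ell),\qquad\ell\ge1.\tag{3.3}$$

*Here $C$ does not depend on $\ell$.*

*Proof.* By stopping and monotone convergence, we may assume that all the processes and integrals involved are bounded. Let $\nu\le\tau$ be a stopping time and $\Lambda=\mathbb E_\nu\int_\nu^\tau|a|^2ds$. Then

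$$\Lambda\le C_0\,\mathbb E_\nu[V_\tau-V_\nu]+C_0^2\le C\big(S_\nu^p+\mathbb E_\nu\Delta_{\nu,\tau}^{\bar p}\big)\le C\big(S_\nu^p+(1+\Lambda)^{\bar p/2}\big).$$

Since $\bar p<2$, we get $\Lambda\le CS_\nu^p\le C\mathbb E_\nu S_\tau^p$. Lemma 2.1 gives $\|A\|_\ell\le C\ell\|S_\tau^p\|_\ell$.

With $M=\int\varsigma\,dB$ we have $S_\tau\le R+C\sqrt A+|M|_\infty$ and $\||M|_\infty^2\|_\ell\le C\ell$. Hence

$$\|A\|_\ell\le C\ell\big(R^p+\|A\|_\ell^{p/2}+\ell^{p/2}\big).$$

Young's inequality and $1+p/2\le2/(2-p)$ give (3.2).

Under the additional assumption,

$$A\le2C_0(V_\tau-V_0+C_0)+\sup_{t\le\tau}\Big(-2C_0\int_0^t\zeta\cdot dB-\int_0^t|\zeta|^2ds\Big).$$

The supremum has an exponential tail, by the maximal inequality for exponential supermartingales. Also $V_\tau-V_0\le C(R^p+A^{\bar p/2}+|M|_\infty^{\bar p})$. Absorbing $A^{\bar p/2}$ gives (3.3). ∎

We call a process $a$ *admissible* if the stochastic exponential of $\int a\cdot dW$ defines a probability $\mathbb Q$ under which $A=\int_0^T|a|^2ds$ satisfies (3.2), and also (3.3) in case (B). We then put $B=W-\int a\,ds$. For any $I=\int\varsigma\,dW$ with $\varsigma$ bounded, the variables $A$ and $S_T$ are polynomial under $\mathbb Q$. Furthermore,

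$$e^{\lambda(\sqrt A+S_T)}\ \text{ is tame for every }\lambda,\quad\text{in cases (A) and (B),}\tag{3.4}$$

$$\mathbb Q(\sqrt A>L)\le Ce^{R}\exp(-cL^{2-p}),\quad\text{in case (E).}\tag{3.5}$$

For (3.4), expand the exponential. In case (A) use $\|\sqrt A\|_\ell\le C(\sqrt{\ell R^p}+\ell^{1/(2-p)})$, where $1/(2-p)<1$. In case (B) use $\|\sqrt A\|_\ell\le C(R^{p/2}+\sqrt\ell)$. For (3.5), apply Markov's inequality with $\ell=cL^{2-p}$. The bound is trivial if $\ell<1$ or $L<R$.

**Corollary 3.3.** *Let $G_s$ be progressively measurable convex functions with $|G_s(z)|\le C(1+|z|^2)$, and with $G_s(z)\ge|z|^2/K-K$ in case (B). Let $V$ be an Itô process satisfying (3.1), where $I=\int\varsigma\,dW$ and $|\varsigma|\le C$. If*

$$dV\ge-G_s(\zeta_s)\,ds+\zeta_s\cdot dW_s,$$

*then $a_s\in\partial G_s(\zeta_s)$ is admissible. Under the associated probability, the drift of $V$ is at least $G_s^*(a_s)$.*

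*Proof.* Stop when $\int|a|^2ds$ reaches $j$, and apply Girsanov's theorem. The drift of $V$ becomes $\mu\ge G_s^*(a_s)\ge c|a|^2-C$. In case (B), the inequality $G_s(\zeta)\le G_s(0)+|a||\zeta|$ also gives $|\zeta|^2\le C(1+|a|^2)$. So Proposition 3.2 applies. It bounds the entropies of the stopped densities uniformly in $j$, and these densities are therefore uniformly integrable. Let $j\to\infty$. ∎

### 3.3. A bound for $Z$

Under a probability with Brownian motion $B$, consider

$$d\hat X=b(s,\hat X)\,ds+\hat\sigma(s,\hat X)(\hat a\,ds+dB),\qquad\hat Y_s=\hat u(s,\hat X_s),\qquad\hat Z_s=(\nabla\hat u\,\hat\sigma)(s,\hat X_s),\tag{3.6}$$

where $\hat A=\int_0^T|\hat a|^2ds<\infty$. Write $\hat f_s$ and $\hat F_s$ for the values of $f$ and $F$ at $(s,\hat X_s,\hat Y_s,\hat Z_s)$, and define $\hat V$ as in Lemma 3.1. By stopping and Girsanov's theorem, Lemma 3.1 and the pathwise identities of Theorem 2.4 remain true with $\hat a\,ds+dB$ in place of $dW$. In particular,

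$$d\hat Y=(\hat a\cdot\hat Z-\hat f)\,ds+\hat Z\cdot dB,\qquad d\hat V=(\hat a\cdot\hat Z-\hat F)\,ds+\hat Z\cdot dB.\tag{3.7}$$

Since $F$ is convex and vanishes at $z=0$, its subgradients at $0$ have norm at most $2K$. Consequently

$$F\ge-2K|z|,\qquad|F|\le F+4K|z|.\tag{3.8}$$

**Lemma 3.4.** *If $\hat A$ is polynomial, so are $|\hat X|_\infty$, $|\hat Y|_\infty$, $\int_0^T|\hat Z|^2ds$ and*

$$h^{-1}\int_0^T\big(|\hat X_s-\hat X_{\underline s}|^2+|\hat Y_s-\hat Y_{\underline s}|^2\big)\,ds.$$

*Proof.* By Lemma 3.1, $|\hat X|_\infty$, $|\hat Y|_\infty$ and $|\hat V|_\infty$ are polynomial. Let $\mathcal I=\int_0^T|\hat Z|^2ds$. Apply Itô's formula to $\hat V^2$, bound $|\hat F|$ by (3.8), and compute $\int\hat F\,ds$ from (3.7). This gives

$$\mathcal I\le5|\hat V|_\infty^2+C|\hat V|_\infty\sqrt{\mathcal I(1+\hat A)}+2|\hat V|_\infty\Big|\int_0^T\hat Z\cdot dB\Big|+2\Big|\int_0^T\hat V\hat Z\cdot dB\Big|.$$

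After localization, the BDG and Young inequalities show that $\mathcal I$ is polynomial. The last assertion follows from Lemma 2.2. ∎

**Theorem 3.5.** *With $R=1+|x|$, we have $|\nabla\hat u(t,x)|\le Cw^C$.*

*Proof.* We may take $t=0$. Solve (1.1) with $\hat\sigma$, and let $a=\nabla_zf$ along the solution. This process is admissible by Corollary 3.3, and we work under the associated $\mathbb Q$. For regular data $d\mathbb Q/d\mathbb P$ belongs to some $L^{1+\eta}$, by the BMO property. Hence the stochastic integral in (2.3) is a true $\mathbb Q$-martingale.

Let $\Gamma_s=\exp(-K\int_0^s|a|\,dv)$. The change of measure adds to the equation for $\nabla X$ a linear drift of operator norm at most $K|a|$. The factor $\Gamma$ compensates this drift in Itô's formula for $|\Gamma\nabla X|^2$. So all moments of $|\Gamma\nabla X|_\infty$ are bounded by constants.

Put $\beta_s=\exp\int_0^s\partial_yf\,dv$. From (2.3),

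$$\nabla\hat u(0,x)=\mathbb E^{\mathbb Q}\Big[\beta_T\nabla g\,\nabla X_T+\int_0^T\beta\,\nabla_xf\,\nabla X\,ds\Big].$$

The variable $|\nabla g|+\int_0^T|\nabla_xf|\,ds$ is polynomial by (HY0) and Lemma 3.4. In case (C), $\nabla X$ is bounded. In cases (A) and (B), $|\nabla X|_\infty\le e^{K\sqrt{TA}}|\Gamma\nabla X|_\infty$ is tame by (3.4). This settles these three cases.

In cases (D) and (E), Itô's formula for $\beta\Gamma\nabla Y$ gives

$$\nabla\hat u(0,x)=\mathbb E^{\mathbb Q}\Big[\beta_T\nabla g\,\Gamma_T\nabla X_T+\int_0^T\beta\big(\nabla_xf+K|a|\nabla\hat u(s,\hat X_s)\big)\Gamma\nabla X\,ds\Big].$$

Here $|\nabla\hat u(s,\hat X_s)|$ is at most $\sqrt K|\hat Z_s|$ in case (D) and $|\hat Z_s|/\delta$ in case (E). Since $\int_0^T|a||\hat Z|\,ds$ is polynomial, the result follows. ∎

### 3.4. A path regularity theorem

**Theorem 3.6.** *In (3.6), suppose that $\hat A$ is polynomial and, in cases (A) and (B), that $\hat a$ is admissible. Then $|\hat Z|_\infty$ and $h^{-1}\int_0^T|\hat Z_s-\hat Z_{\underline s}|^2ds$ are tame.*

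*Proof.* Let $P_s=\nabla\hat u(s,\hat X_s)=\nabla Y_s(\nabla X_s)^{-1}$. Theorem 3.5, Lemma 3.4 and (3.4) show that $|P|_\infty$ is tame, and hence so is $|\hat Z|_\infty$. By (2.3) and Itô's formula, $dP=\alpha\,ds+\Pi\,dB$ with

$$|\alpha|\le|\nabla_xf|+C(1+|\hat Z|+|\hat a|)(|P|+|\Pi|).$$

Itô's formula for $|P|^2$ and Young's inequality give

$$\frac12\int_0^T|\Pi|^2ds\le C|P|_\infty^2\Big(1+\hat A+\int_0^T|\hat Z|^2ds\Big)+2|P|_\infty\int_0^T|\nabla_xf|\,ds+2\Big|\int_0^TP\,\Pi\,dB\Big|.$$

By localization and BDG, $\int|\Pi|^2ds$ is tame, and so is $\int|\alpha|\,ds$. Apply Lemma 2.2 to $P$, and conclude with Lemma 3.4 and

$$|\hat Z_s-\hat Z_{\underline s}|\le C|P_s-P_{\underline s}|+C|P|_\infty\big(|\hat X_s-\hat X_{\underline s}|+\sqrt h\big).\qquad∎$$

## 4. Convergence of a truncated Euler scheme

### 4.1. The scheme

Let $X^n$ be the continuous Euler scheme,

$$dX^n_s=b(\underline s,X^n_{\underline s})\,ds+\sigma(\underline s,X^n_{\underline s})\,dW_s,\qquad X^n_0=x.$$

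Set $N=h^{-1/4}$ and $\rho=h^{1/4}/(2\sqrt m)$. Let $H_k$ be the increment $\Delta W_k=W_{t_{k+1}}-W_{t_k}$ with each coordinate projected onto $[-\rho,\rho]$, and let

$$f_N(t,x,y,z)=\inf_{z'}\{f(t,x,y,z')+N|z-z'|\}.$$

The scheme is $Y^n_n=g(X^n_T)$ and

$$Z^n_k=h^{-1}\mathbb E_{t_k}[Y^n_{k+1}H_k],\qquad Y^n_k=\mathbb E_{t_k}[Y^n_{k+1}]+hf_N(t_k,X^n_{t_k},Y^n_k,Z^n_k).\tag{4.1}$$

Its truncation levels depend only on $h$ and $m$. We take $n$ large enough that $N\ge3K$ and $Kh\le1/2$. Then (4.1) is well defined, and $Y^n_k=u^n(t_k,X^n_{t_k})$ for functions $u^n(t_k,\cdot)$ that are continuous and of polynomial growth. The error is

$$e(n)=\mathbb E\Big[\max_k|Y^n_k-Y_{t_k}|^2\Big]+\sum_{k=0}^{n-1}\mathbb E\int_{t_k}^{t_{k+1}}|Z^n_k-Z_t|^2dt.$$

**Theorem 4.1.** *Assume (HX0), (HY0) and (HG$_p$). There are constants $C,c>0$, which may depend on $x$, such that the following holds for all large $n$.*

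1. *In each of the cases (A), (B), (C) and (D), $e(n)\le C/n$.*
2. *If $1\le p<2$, then $e(n)\le C\exp(-c(\log n)^{2-p})$.*

The order $n^{-1}$ is the best possible even for linear equations with smooth data, because $Z$ is approximated by a step process.

### 4.2. The scheme as a control problem

We have $f_N=f(\cdot,0)+F_N$, where

$$F_N(z)=\max_{|q|\le N}\{q\cdot z-F^*(q)\}.$$

The maximizers form $\partial F_N(z)$. Here $F^*\ge0$, and $F^*$ vanishes on $\partial F(0)$. The function $F_N$ satisfies (3.8) and $|F_N|\le K(1+|z|^2)$. By (2.1) it equals $F$ when $7K(1+|z|)\le N$, so

$$0\le F-F_N\le C\sqrt h\,(1+|z|)^4.\tag{4.2}$$

A *control* is a sequence of $\mathcal F_{t_k}$-measurable vectors $q_k$ with $|q_k|\le N$. In case (E), the added coordinates change neither $Y^n$ nor the error. We keep the original value of $\rho$ and require controls to vanish in those coordinates, as all subgradients of $F_N$ do.

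Since $|q_k\cdot H_k|\le1/2$, the density $\prod_k(1+q_k\cdot H_k)$ defines a probability $\mathbb Q^q$. Under it, $W$ has on $[t_k,t_{k+1})$ the drift

$$a^i_s=q^i_k\,\frac{\mathbb P(|\Delta W^i_k|<\rho\mid\mathcal F_s)}{1+q_k\cdot\mathbb E_sH_k}.$$

Put $\kappa_s=\sqrt h+|W_s-W_{\underline s}|^2/\sqrt h$. We have $|\mathbb E_sH_k|\le|W_s-W_{t_k}|\le\kappa_s$. Markov's inequality gives $\mathbb P(|\Delta W_k^i|\ge\rho\mid\mathcal F_s)\le C\kappa_s$. Therefore

$$|a_s|\le2|q_k|,\qquad|a_s-q_k|\le C|q_k|\min\{1,(1+|q_k|)\kappa_s\}.\tag{4.3}$$

Since $\mathbb E^q_{t_k}Y^n_{k+1}=\mathbb E_{t_k}Y^n_{k+1}+hq_k\cdot Z^n_k$, every control satisfies

$$Y^n_k\ge\mathbb E^q_{t_k}Y^n_{k+1}+hf(t_k,X^n_{t_k},Y^n_k,0)-hF^*(t_k,X^n_{t_k},Y^n_k,q_k).\tag{4.4}$$

Equality holds for $q^n_k\in\partial F_N(t_k,X^n_{t_k},Y^n_k,Z^n_k)$. Let $L_k$ be the value of $F^*$ at this optimal control. Define a continuous process $V^n$ by

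$$V^n_{t_k}=Y^n_k+h\sum_{j<k}f(t_j,X^n_{t_j},Y^n_j,0),\qquad V^n_s=\mathbb E^{q^n}_s[V^n_{t_{k+1}}]-(t_{k+1}-s)L_k\quad\text{on }[t_k,t_{k+1}].$$

The next lemma is proved in Appendix A.

**Lemma 4.2.** *The process $V^n$ satisfies (3.1) with $I=\int\sigma(\underline s,X^n_{\underline s})\,dW_s$.*

### 4.3. Study of the consistency error

Fix starting points $x,\hat x$, and put $R=1+|x|+|\hat x|$ and $r=|x-\hat x|+\sqrt h+\delta$. Given a drift $a$, define $\hat X$ by $\hat X_0=\hat x$ and

$$d\hat X=b(s,\hat X)\,ds+\hat\sigma(s,\hat X)(dW+\theta\,ds).$$

Here $\theta=0$, except in case (D), where

$$\theta_s=K|a_s|\,\big(\sigma^\top(\sigma\sigma^\top)^{-1}\big)(s,\hat X_s)\,(X^n_s-\hat X_s).$$

In that case the added drift is $K|a|(X^n-\hat X)$, so the equation is well posed. This is (3.6) with $\hat a=a+\theta$.

With $z_s=1+|\hat Z_s|+|\hat Z_{\underline s}|$, define

$$
\begin{aligned}
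\epsilon_s={}&(1+|X^n_{\underline s}|+|\hat X_s|)^{K+1}(1+|\hat Z_s|^2)\big(1\wedge|X^n_{\underline s}-\hat X_s|+\sqrt h\big)\\
&+|\hat Y_s-\hat Y_{\underline s}|+z_s|\hat Z_s-\hat Z_{\underline s}|+z_s^4\kappa_s+z_s|\theta_s|+|\theta_s|^2,\\
\mathcal E={}&|g(X^n_T)-g(\hat X_T)|+\int_0^T\epsilon_s\,ds.
\end{aligned}
$$

A superscript $k$ on $f,f_N,F,F_N$ means that the first three arguments are $(t_k,X^n_{t_k},\hat Y_{t_k})$. By (HY0), (2.1) and (4.2), for $s\in[t_k,t_{k+1})$,

$$|\hat f_s-f^k(\hat Z_s)|+|\hat f_s-f^k_N(\hat Z_{t_k})|+|\hat F_s-F^k_N(\hat Z_{t_k})|\le C\epsilon_s.\tag{4.5}$$

Finally let $\omega(r)=\exp(-c(\log^+(1/r))^{2-p})$, with $c$ small. We denote by $\mathfrak e$ any bound of the form

$$\mathfrak e=Ce^{CR}\,r\quad\text{in cases (A)–(D)},\qquad\mathfrak e=Ce^{CR}\big(\omega(r)+\delta^{-C}\sqrt h\big)\quad\text{in case (E)}.$$

**Proposition 4.3.** *If $a$ is admissible, then under $\mathbb Q$ the conclusions of Lemma 3.4 and Theorem 3.6 hold, and $\|\mathcal E\|_2\le\mathfrak e$.*

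*Proof.* Let $D=X^n-\hat X$. The coefficients $b$ and $\sigma$ in the equation for $X^n$ differ from $b$ and $\hat\sigma$ in the equation for $\hat X$ by at most $K|D_s|+\chi_s$, where

$$\chi_s=C\big(|X^n_s-X^n_{\underline s}|+(1+|X^n_{\underline s}|)\sqrt h+\delta\big).$$

In case (C), the diffusion coefficients differ by at most $\chi_s$. By Lemma 2.2, $r^{-2}\int_0^T\chi^2ds$ is polynomial.

Let $\Gamma=1$ in cases (C) and (D), and $\Gamma_s=\exp(-K\int_0^s|a|\,dv)$ otherwise. The change of measure contributes at most $2K|a||D|^2+2|a||D|\chi$ to the drift of $|D|^2$. The first term is absent in case (C), is compensated by $\theta$ in case (D), and is compensated by $\Gamma$ in the other cases. Thus

$$d|\Gamma D|^2\le\big(C|\Gamma D|^2+C\chi^2+2|\Gamma D||a|\chi\big)\,ds+dM,\qquad d\langle M\rangle\le C|\Gamma D|^2(|\Gamma D|^2+\chi^2)\,ds.$$

We have $(\int|a|\chi\,ds)^2\le A\int\chi^2ds$. The Young, BDG and Gronwall inequalities therefore give

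$$|\Gamma D|_\infty\le r\,\Xi,\qquad\Xi\text{ polynomial}.\tag{4.6}$$

In case (D), $\int|\theta|^2ds\le CA|D|_\infty^2$ and $r\le CR$. So $\hat A$ is polynomial in every case, and Lemma 3.4 and Theorem 3.6 apply. Lemma 2.2 also shows that $h^{-1/2}\int\kappa\,ds$ is polynomial. By the Cauchy–Schwarz inequality,

$$\mathcal E\le(1\wedge|D|_\infty)\,\Xi_1+\sqrt h\,\Xi_2+\int_0^T(z|\theta|+|\theta|^2)\,ds,$$

where $\Xi_1$ is polynomial and $\Xi_2$ is tame.

In cases (A)–(D), each term is at most $r$ times a tame variable, by (4.6) and (3.4). In case (E), $\theta=0$, and for $r<1$

$$1\wedge|D|_\infty\le\sqrt r\,\Xi+\mathbf 1\{2K\sqrt{TA}>\log(1/r)\}.$$

By (3.5), the $L^4$ norm of the right side is at most $Ce^{CR}\omega(r)$. For $r\ge1$ we have $\omega(r)=1$, and the same bound for $1\wedge|D|_\infty$ is trivial. ∎

### 4.4. Study of the error on $Y$

**Proposition 4.4.** *For all $k,x,\hat x$, we have $|u^n(t_k,x)-\hat u(t_k,\hat x)|\le\mathfrak e$.*

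*Proof.* All constants are uniform over shorter horizons, so we may take $k=0$. Put $U_k=Y^n_k-\hat Y_{t_k}$. For any admissible drift, (3.7) gives

$$\hat Y_{t_k}=\mathbb E^{\mathbb Q}_{t_k}\Big[\hat Y_{t_{k+1}}+\int_{t_k}^{t_{k+1}}(\hat f-\hat a\cdot\hat Z)\,ds\Big].\tag{4.7}$$

We use one drift for each sign of $U_0$.

*Upper bound.* We first show that $V^n$ is a subsolution of a convex quadratic BSDE. With $\langle z\rangle=1+|z|$, let

$$\phi_s(z)=\frac{\kappa_s\langle z\rangle^3}{1+\kappa_s\langle z\rangle}.$$

This function is convex in $z$. It lies between one half of $\langle z\rangle^2\min(1,\kappa_s\langle z\rangle)$ and that quantity itself. If $a^n$ is the drift under $\mathbb Q^{q^n}$ and $C_1$ is large, then for all $z$ and $s\in[t_k,t_{k+1})$,

$$a^n_s\cdot z-L_k\le G_s(z):=F(t_k,X^n_{t_k},Y^n_k,z)+C_1\phi_s(z).\tag{4.8}$$

Indeed, suppose that $|q^n_k|\ge C_2\langle z\rangle$ with $C_2$ large. The left side is then at most $2|q_k^n||z|-|q_k^n|^2/(4K)+K\le-2K|z|$, and we use (3.8). Otherwise the left side is at most $F(z)+|a^n_s-q^n_k||z|$, and we use (4.3).

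By martingale representation and (4.8),

$$dV^n=L_k\,ds+\zeta\cdot(dW-a^nds)\ge-G_s(\zeta)\,ds+\zeta\cdot dW.$$

By Lemma 4.2 and Corollary 3.3, $a_s\in\partial G_s(\zeta_s)$ is admissible. Under the associated $\mathbb Q$, the drift of $V^n$ is at least $G^*_s(a_s)\ge-C$, and $|V^n|_\infty$ is integrable. Localization gives

$$V^n_{t_k}\le\mathbb E^{\mathbb Q}_{t_k}\Big[V^n_{t_{k+1}}-\int_{t_k}^{t_{k+1}}G_s^*(a_s)\,ds\Big].$$

Construct $\hat X$ from this drift. Use $-G_s^*(a_s)\le G_s(\hat Z_s)-a_s\cdot\hat Z_s$, subtract (4.7), and apply (4.5). We obtain

$$U_k\le Kh|U_k|+\mathbb E^{\mathbb Q}_{t_k}\Big[U_{k+1}+C\int_{t_k}^{t_{k+1}}\epsilon\,ds\Big].$$

Taking positive parts and iterating gives $U_0^+\le C\mathbb E^{\mathbb Q}\mathcal E\le\mathfrak e$.

*Lower bound.* We construct a control $q$, its drift $a$ and the process $\hat X$ one step at a time. Let

$$\tau=T\wedge\inf\Big\{t:\int_0^t\epsilon\,ds\ge1\Big\},\qquad\tilde z_k=\hat Z_{t_k}\mathbf 1_{\{t_k<\tau\}},\qquad q_k\in\partial F^k_N(\tilde z_k),\qquad\mathbb Q=\mathbb Q^q.$$

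We claim that $a$ is admissible. On a step with $t_k<\tau$ we have $|q_k|\le Cz_s$. Let $\mu=\hat a\cdot\hat Z-\hat F$ be the drift of $\hat V$. On such a step, (4.3) and (4.5) give

$$|\hat a_s-q_k|^2+|\hat a_s\cdot\hat Z_s-q_k\cdot\hat Z_{t_k}|+|\mu_s-(F^k)^*(q_k)|\le C\epsilon_s.\tag{4.9}$$

Hence $\mu\ge-C\epsilon$ and $|\hat a|^2\le C(\mu+C+C\epsilon)$ before $\tau$. In case (B), the inequality $|\hat Z|^2/K-K\le\hat F\le|\hat a||\hat Z|+C\epsilon$ also gives $|\hat Z|^2\le C(1+|\hat a|^2+\epsilon)$. So Proposition 3.2 applies to $\hat V$ and $\hat a$ on $[0,\tau]$.

We have $\int_0^\tau|\theta|^2ds\le1$. After $\tau$, we have $|a|\le2N$ until the end of the current step, and $|a|\le4K$ afterwards. Since $N^2h\le1$, it follows that $\int_\tau^T|a|^2ds\le C$. This proves the claim.

The subgradient inequality in (4.1) gives

$$Y^n_k\ge\mathbb E^{\mathbb Q}_{t_k}Y^n_{k+1}+h\big(f^k_N(\tilde z_k)-q_k\cdot\tilde z_k\big)-Kh|U_k|.$$

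Subtract (4.7) and iterate as before. This yields $U_0^-\le C\mathbb E^{\mathbb Q}\int_0^T\psi_s\,ds$, where

$$\psi_s=|\hat f_s-\hat a_s\cdot\hat Z_s-f^k_N(\tilde z_k)+q_k\cdot\tilde z_k|\quad\text{on }[t_k,t_{k+1}).$$

On steps with $t_k<\tau$, (4.5) and (4.9) give $\psi\le C\epsilon$. Other steps occur only when $\mathcal E\ge1$. On them $\tilde z_k=0$, and the integral of $\psi$ is polynomial by Lemma 3.4. Therefore $U_0^-\le CR^C\|\mathcal E\|_2\le\mathfrak e$. ∎

### 4.5. Study of the global error

*Proof of Theorem 4.1.* We now work under $\mathbb P$, with $a=\theta=0$ and $\hat x=x$. Constants may depend on $x$. In cases (A)–(D), put $\gamma_n=\sqrt h$. In case (E), put $\gamma_n=\exp(-c(\log n)^{2-p})$ with $c$ small, and $\delta=h^{c_0}$. We choose $c_0\in(0,1/2]$ so small that the finitely many quantities $\delta^{-C}\sqrt h$ used below are at most $h^{1/4}$.

*Step 1: the values.* Apply Proposition 4.4 at $(t_k,X^n_{t_k},\hat X_{t_k})$. The variables $|X^n|_\infty$ and $|\hat X|_\infty$ have all exponential moments. By (4.6), every moment norm of $r'=|X^n-\hat X|_\infty+\sqrt h+\delta$ is at most $C(\sqrt h+\delta)$. In case (E), this implies

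$$\|\omega(r')\|_8\le\omega(\sqrt\delta)+\mathbb P(r'>\sqrt\delta)^{1/8}\le C\gamma_n.$$

Together with Proposition 4.3 and Theorem 3.6, we obtain in all cases

$$\big\|\max_k|U_k|\big\|_4+\|\mathcal E\|_2+\Big\|\int_0^T|\hat Z_s-\hat Z_{\underline s}|^2ds\Big\|_2^{1/2}+\sqrt h\,\big\|1+|\hat Z|_\infty^2\big\|_2\le C\gamma_n.\tag{4.10}$$

*Step 2: the integrands.* Let $\tilde Z_k=h^{-1}\mathbb E_{t_k}[\hat Y_{t_{k+1}}H_k]$. By the BSDE and $\mathbb E|H_k-\Delta W_k|^2\le Ch^2$,

$$h|\tilde Z_k-\hat Z_{t_k}|^2\le C\,\mathbb E_{t_k}\int_{t_k}^{t_{k+1}}\big(|\hat Z_s-\hat Z_{t_k}|^2+h|\hat Z_s|^2+h|\hat f_s|^2\big)\,ds.$$

The expected sum of these terms is at most $C\gamma_n^2$. The coordinates of $H_k$ are centered and orthogonal, with variance at most $h$. Hence $h|Z^n_k-\tilde Z_k|^2\le\operatorname{Var}_{t_k}(U_{k+1})$. Moreover,

$$\sum_k\mathbb E\operatorname{Var}_{t_k}(U_{k+1})\le\mathbb EU_n^2+2\sum_k\mathbb E\big[|U_k|\,|U_k-\mathbb E_{t_k}U_{k+1}|\big].$$

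Write $\tilde F_k=F_N(t_k,X^n_{t_k},Y^n_k,\cdot)$ and $\mathsf d_k=|Z^n_k-\hat Z_{t_k}|$. From (4.1), (4.5) and (4.10),

$$\mathbb E\sum_kh\,\mathsf d_k^2\le C\gamma_n^2+4\,\mathbb E\sum_kh\,|U_k|\,|\tilde F_k(Z^n_k)-\tilde F_k(\hat Z_{t_k})|.\tag{4.11}$$

Let $\Lambda_k=\max_{j\le k}U_j^2$. We claim that

$$|U_k|\,|\tilde F_k(Z^n_k)-\tilde F_k(\hat Z_{t_k})|\le\tfrac1{16}\mathsf d_k^2+C\Lambda_k\big(1+|\hat Z_{t_k}|^2+|\tilde F_k(Z^n_k)|\big).$$

If $|U_k|$ is below a small constant, use the bound $C(1+|\hat Z_{t_k}|+\mathsf d_k)\mathsf d_k$ for the difference, and Young's inequality. Otherwise use $|U_k|\le C\Lambda_k$.

By (3.8), $|\tilde F_k(Z^n_k)|\le\tilde F_k(Z^n_k)+4K(|\hat Z_{t_k}|+\mathsf d_k)$. Also $C\Lambda_k\mathsf d_k\le\mathsf d_k^2/16+4C^2\Lambda_k^2$. Since $h\tilde F_k(Z^n_k)=V^n_{t_k}-\mathbb E_{t_k}V^n_{t_{k+1}}$ and $\Lambda$ is adapted and nondecreasing, summation by parts gives

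$$\mathbb E\sum_kh\Lambda_k\tilde F_k(Z^n_k)\le2\,\mathbb E\big[\Lambda_n|V^n|_\infty\big].$$

Insert these bounds in (4.11) and absorb the terms in $\mathsf d_k^2$. By Lemmas 3.4 and 4.2 and by (4.10),

$$\mathbb E\sum_kh\,\mathsf d_k^2\le C\gamma_n^2+C\,\mathbb E\Big[\Lambda_n\Big(1+\Lambda_n+|V^n|_\infty+\sum_kh|\hat Z_{t_k}|^2\Big)\Big]\le C\gamma_n^2.$$

Thus the error between the scheme and $(\hat Y,\hat Z)$ is at most $C\gamma_n^2$. In cases (A)–(D), $(\hat Y,\hat Z)=(Y,Z)$, and assertion 1 is proved.

*Step 3: removal of the added noise.* Regular data satisfy (HG$_0$). So Proposition 4.4 in case (A) shows that $u^{jn}(t_k,\cdot)\to u(t_k,\cdot)$ as $j\to\infty$. Only this convergence is used, not its constants. Pass to the limit in the estimate for case (E), with $\delta$ fixed, and use continuity in time. For all $t,x',x''$ we get

$$|u(t,x')-\hat u(t,x'')|\le Ce^{C(|x'|+|x''|)}\,\omega(|x'-x''|+\delta).\tag{4.12}$$

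Every moment norm of $|X-\hat X|_\infty$ is at most $C\delta$. As in Step 1, $\||Y-\hat Y|_\infty\|_2\le C\gamma_n$. Itô's formula for $|Y-\hat Y|^2$ and Lemma 3.4 then give $\mathbb E\int_0^T|Z-\hat Z|^2ds\le C\gamma_n$. This proves assertion 2. ∎

**Remark 4.5.** Theorem 3.5 shows that $u$ is locally Lipschitz in $x$ in cases (A)–(D). Letting $\delta\to0$ in (4.12) shows that $\omega$ is a local modulus of continuity of $u$ in case (E).

## 5. Optimality of the convergence rate

The notation of this section is independent of that of Sections 3 and 4, and constants may depend on the example.

**Theorem 5.1.** *Let $1\le p<2$ and $\eta>0$. There are data satisfying (HX0) and (HY0), with*

$$T=3,\quad m=2,\quad d=8,\quad x=0,\quad f=\tfrac12z_1^2,\quad|g(x)|\le C(1+|x|^p),$$

*and a constant $c>0$ with the following property. Put $\mathfrak r_n=c\exp(-\eta(\log n)^{2-p})$. For every $n\ge2$ and every deterministic partition of $[0,3]$ into $n$ intervals:*

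1. *Every process $\tilde Z$ that is constant on these intervals, adapted or not, satisfies $\mathbb E\int_0^3|Z-\tilde Z|^2dt\ge\mathfrak r_n$.*
2. *Every function $\tilde Y$ of the values of $W$ at the partition points satisfies $\mathbb E|Y_2-\tilde Y|^2\ge\mathfrak r_n$.*
3. *If $e_2$ is the second basis vector of $\mathbb R^8$, then $u(0,e_2/n)-u(0,0)\ge\mathfrak r_n$.*

We first build an explicit solution for which (1.2) is sharp. Under its optimal measure, a Brownian motion reaches a level of order $\lambda^{2/(2-p)}$ with probability at least $ce^{-2\lambda^2}$. On that event, the flow amplifies a signal that oscillates too fast for the grid.

### 5.1. The example

Let $\gamma=2/(2-p)\ge2$. Choose $c_1\in(0,1]$ with $2\gamma(2\gamma-1)c_1\le\frac29c_1^{p/2}$, and let $L\ge1$ be a parameter. Put $\vartheta(t)=\sqrt2\sin(\pi t)\mathbf 1_{[0,1]}(t)$. All the processes below start from $0$ and are constant outside the phases in which their dynamics are given.

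*First phase, $t\in[0,1]$.* Let $d\Theta=\vartheta(t)\,dW^2$. The final value, still denoted by $\Theta$, is standard normal. Set

$$\lambda=1+|\Theta|,\qquad\nu=\exp(Lc_1\lambda^\gamma/3).$$

*Second phase, $t\in[1,2]$.* Let

$$d\Xi=\nu^{-2}\varphi(t)\,dW^2,\qquad\varphi(t)=\vartheta(t-1)\sin(\nu t).$$

*Third phase, $t\in[2,3]$.* We use the clock $s=\int_2^t\vartheta(v-2)^2dv\in[0,1]$. In this clock, $w^i=\int\vartheta(t-2)\,dW^i$, $i=1,2$, are independent Brownian motions. Put

$$\chi(y)=1\wedge(|y|-1)^+,\qquad\psi(y)=1\wedge(3-|y|)^+,$$

and define

$$
\begin{aligned}
dU&=(w^1+4\lambda)^+ds,&\alpha&=2\min(1+U,\lambda^\gamma)^{p/2},\\
dB&=\alpha^{-1}dw^1+(1-\alpha^{-2})^{1/2}dw^2,&dJ&=\lambda^2\chi(\lambda B)\,ds,\\
dM&=\tfrac16\lambda\psi(\lambda B)e^{-J}dB,&\beta&=\frac{\lambda\psi(\lambda B)e^{-J}}{6(1+M)},\\
dY^0&=\alpha^2\big(\beta\,dB-\tfrac12\beta^2ds\big),&d\Xi&=L\tanh(\Xi)\circ dw^1.
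\end{aligned}
$$

The last equation is in the Stratonovich sense. Writing $\Xi_2,\Xi_3$ for the values at the original times $2$ and $3$, we have

$$\sinh\Xi_3=e^{Lw^1_1}\sinh\Xi_2.\tag{5.1}$$

By Lévy's theorem, $B$ is a Brownian motion. Let $\Psi(y)=\int_0^y\psi$. Then $|\Psi|\le5/2$ and $|\psi'|\le\chi$. Itô's formula gives

$$6M_s=e^{-J_s}\Psi(\lambda B_s)+\int_0^se^{-J}\lambda^2\big(\chi\Psi-\tfrac12\psi'\big)(\lambda B)\,dv.$$

The right side is at most $\frac52e^{-J_s}+3(1-e^{-J_s})\le3$ in absolute value. Hence $|M|\le1/2$. Since $dY^0=\alpha^2d\log(1+M)$ and $\alpha$ is nondecreasing, integration by parts gives

$$|Y^0_s|\le2\alpha_s^2\le8(1+U_s)^p.\tag{5.2}$$

The forward process is

$$X=\big(\Theta,\ \Xi,\ w^1,\ U,\ B,\ \lambda^{-k_1}J,\ \lambda^{-k_2}M,\ \lambda^{-k_3}Y^0\big).$$

To define its coefficients on all of $\mathbb R^8$, replace $U$ and $J$ by their positive parts and project $M$ onto $[-1/2,1/2]$. This does not change the solution.

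The coefficients of the first five components satisfy (HX0). For $\Xi$ this uses the boundedness of $\nu^{-2}d\nu/d\lambda$, and for $B$ it uses $\alpha\ge2$. The coefficients of $J$, $M$ and $Y^0$ depend only on time and on earlier components. They are bounded by a power of $\lambda$, and so are their first derivatives. For the derivative in $\Theta$, note that $\chi$, $\psi$ and the projection are constant near infinity, and that $Je^{-J}$ is bounded. Choosing $k_1,k_2,k_3$ successively large therefore gives (HX0).

Finally, let $g_0(x)$ be the projection of $(1+|x_1|)^{k_3}x_8$ onto the interval with endpoints $\pm8(1+|x_4|)^p$, and set

$$g(x)=g_0(x)+1\wedge x_2^+.$$

Then (HY0) holds and $|g(x)|\le C(1+|x|^p)$. By (5.2), $g(X_3)$ is the final value of $Y^0$ plus $1\wedge\Xi_3^+$.

### 5.2. Study of the solution at time 2

**Lemma 5.2.** *We have $Y_2=v(\Theta,\Xi_2)$, where $0\le v\le1$ and $v$ is nondecreasing in its second argument. There is a constant $\lambda_0$ such that*

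$$Y_2=0\ \text{ if }\Xi_2\le0,\qquad Y_2\ge\tfrac14e^{-2\lambda^2}\ \text{ if }\lambda\ge\lambda_0\text{ and }\Xi_2\ge\nu^{-2}.$$

*Proof.* We work on the third phase, with $\Theta$ and $\Xi_2$ fixed. The process $Y^0$ solves the BSDE with driver $z_1^2/2$ and terminal value $g_0(X_3)$. In the clock $s$, the first component of its integrand is $\alpha\beta$. The comparison theorem and (5.1) give $0\le Y-Y^0\le1$, the monotonicity of $v$, and $Y_2=0$ when $\Xi_2\le0$.

Let $\mathbb Q$ be the probability under which $\tilde w=w^1-\int\alpha\beta\,ds$ and $w^2$ are Brownian motions. It exists because $\alpha\beta$ is bounded for fixed $\lambda$. By convexity of the driver, $Y-Y^0$ is a bounded $\mathbb Q$-supermartingale. Hence

$$Y_2\ge\mathbb E^{\mathbb Q}[1\wedge\Xi_3^+].\tag{5.3}$$

Under $\mathbb Q$, $B$ has drift $\beta$, which is a bounded functional of the path of $B$ alone. Its law therefore has density $1+M_1\ge1/2$ with respect to Wiener measure. A Brownian motion stays in $[-1/\lambda,1/\lambda]$ up to time $1$ with probability at least $e^{-\pi^2\lambda^2/8}$. Consequently the event

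$$\Omega_0=\{|B|_\infty\le1/\lambda\}\cap\{\inf\tilde w\ge-4\lambda\}$$

satisfies $\mathbb Q(\Omega_0)\ge\frac12e^{-2\lambda^2}-e^{-8\lambda^2}\ge\frac14e^{-2\lambda^2}$.

On $\Omega_0$ we have $J=0$ and $\beta\ge\lambda/9$, so

$$U'_s\ge w^1_s+4\lambda\ge\frac\lambda9\int_0^s\alpha\,dv.$$

Let $\underline U_s=c_1\lambda^\gamma s^{2\gamma}$. By the choice of $\gamma$ and $c_1$, we have $\underline U\le\lambda^\gamma$ and $\underline U''\le\frac29\lambda\underline U^{p/2}$. As long as $1+U\ge\underline U$, it follows that $\lambda\alpha/9\ge\underline U''$, hence $w^1+4\lambda\ge\underline U'$ and $U\ge\underline U$. These inequalities thus persist up to $s=1$. For large $\lambda$,

$$w^1_1\ge2\gamma c_1\lambda^\gamma-4\lambda\ge c_1\lambda^\gamma.$$

If also $\Xi_2\ge\nu^{-2}$, then (5.1) gives $\sinh\Xi_3\ge\nu\ge2$, and so $\Xi_3\ge1$ on $\Omega_0$. Conclude with (5.3). ∎

### 5.3. Proof of Theorem 5.1

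The variable $Y_2$ is bounded and depends only on $W^2$. By uniqueness, on $[0,2]$ the first component of $Z$ vanishes and $dY=Z^2dW^2$, where $Z^2$ is the second component.

Add the points $1$ and $2$ to the partition. Let $\bar\varphi$ be the projection of $\varphi$ onto the step functions in $L^2[1,2]$, and let $\varphi^\perp=\varphi-\bar\varphi$. Integration by parts gives $|\int_I\varphi|\le C/\nu$ for every interval $I$, and $\|\varphi\|^2=\frac12+O(1/\nu)$. Since $\varphi$ is bounded, $\|\bar\varphi\|^2\le Cn/\nu$. So there is $C_1\ge2$ such that

$$\tfrac14\le\|\varphi^\perp\|^2\le\|\varphi\|^2\le1\quad\text{whenever }\nu\ge C_1n.$$

Let $\lambda_n$ be the least $\lambda\ge\lambda_0$ for which $\nu\ge C_1n$. We condition on $\Theta$, with $\lambda\ge\lambda_n$.

Put $G=\int_1^2\varphi\,dW^2=\nu^2\Xi_2$ and $G^\perp=\int_1^2\varphi^\perp dW^2$. By Lemma 5.2, $Y_2G\ge0$, and $Y_2G\ge\frac14e^{-2\lambda^2}$ when $G\ge1$. Gaussian regression of $G^\perp$ on $G$ gives

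$$\mathbb E[Y_2G^\perp|\Theta]=\frac{\|\varphi^\perp\|^2}{\|\varphi\|^2}\,\mathbb E[Y_2G|\Theta]\ge ce^{-2\lambda^2}.$$

We may assume that $\tilde Y$ and $\tilde Z$ are square integrable. The function $\varphi^\perp$ is orthogonal to every step function. Given $\Theta$, the variable $G^\perp$ is independent of the values of $W$ at the partition points. Hence

$$\mathbb E[Y_2G^\perp|\Theta]=\mathbb E\Big[\int_1^2(Z^2-\tilde Z^2)\varphi^\perp dt\,\Big|\,\Theta\Big]=\mathbb E[(Y_2-\tilde Y)G^\perp|\Theta].$$

By the Cauchy–Schwarz inequality, the conditional mean square errors in assertions 1 and 2 are at least $ce^{-4\lambda^2}$.

For assertion 3, we have

$$u(0,e_2/n)-u(0,0)=\mathbb E[v(\Theta,\Xi_2+1/n)-v(\Theta,\Xi_2)].$$

The integrand is nonnegative. When $\lambda\ge\lambda_n$ we have $1/n\ge2\nu^{-2}$, so the integrand is at least $\frac14e^{-2\lambda^2}$ on $\{-1\le G\le0\}$.

Integrate over $\{\lambda_n\le\lambda\le\lambda_n+1\}$, an event of probability at least $ce^{-\lambda_n^2/2}$. Each of the three quantities is then at least $ce^{-9\lambda_n^2}$. Finally,

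$$\lambda_n^2\le C+\Big(\frac{3\log n}{Lc_1}\Big)^{2-p}.$$

It suffices to choose $L$ so that $9(3/(Lc_1))^{2-p}\le\eta$. ∎

**Remark 5.3.** The example has a noncoercive driver and degenerate multiplicative noise. By Theorem 4.1, each of these features is necessary. Its terminal function has growth $|x|^p$, but a gradient of higher polynomial growth. We do not claim that the condition $r<1/2$ is sharp in the smaller class $|\nabla g|\le C(1+|x|^r)$. Nonconvex drivers and the critical growth $p=2$ are not treated here.

## Appendix A: Proof of Lemma 4.2

Fix $t$ and let $k=\lceil t/h\rceil$. Define

$$\bar x_s=x+\int_0^sb(\underline v,\bar x_{\underline v})\,dv+I_{s\wedge t},\qquad\bar y_n=g(\bar x_T),\qquad\bar y_j=\bar y_{j+1}+hf(t_j,\bar x_{t_j},\bar y_j,0).$$

These variables are $\mathcal F_t$-measurable. We have $|\bar x|\le CS_t$, $|\bar y|\le CS_t^{\bar p}$, and $|X^n_s-\bar x_s|\le C\Delta_{t,s}$ for $s\ge t$.

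For $j\ge k$, put $D_j=Y^n_j-\bar y_j$. By (HY0) and (HG$_p$),

$$f(t_j,X^n_{t_j},Y^n_j,0)-f(t_j,\bar x_{t_j},\bar y_j,0)=\beta_jD_j+\alpha_j,\qquad|\beta_j|\le K,\quad|\alpha_j|\le C\Theta_{t,t_j},$$

and $|D_n|\le C\Theta_{t,T}$.

We iterate (4.4) twice. First we use the bounded control $q^0_j\in\partial F(t_j,X^n_{t_j},Y^n_j,0)$, whose cost $F^*$ is zero. Then we use $q^n$, for which equality holds. The products of the factors $(1-h\beta_i)^{-1}$ lie between two positive constants. With $\Lambda_j=\mathbb E^{q^n}_{t_j}\sum_{i\ge j}hL_i$, which is finite, we get

$$-C\,\mathbb E^{q^0}_{t_j}\Theta_{t,T}\le D_j\le C\,\mathbb E^{q^n}_{t_j}\Theta_{t,T}-c\Lambda_j.$$

By (4.3) and $|q^n_i|^2\le C(1+L_i)$,

$$\mathbb E^{q^0}_{t_j}\Delta_{t_j,T}^{\bar p}\le C,\qquad\mathbb E^{q^n}_{t_j}\Delta_{t_j,T}^{\bar p}\le C(1+\Lambda_j)^{\bar p/2}.$$

Since $\bar p<2$, it follows that $|D_j|+\Lambda_j\le C\Theta_{t,t_j}$. Taking $t=t_j$ shows that $hL_j\le CS_{t_j}^p$ for every $j$, and that $|Y_0^n|\le CR^2$.

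Let $c_t=\bar y_k+h\sum_{i<k}f(t_i,X^n_{t_i},Y^n_i,0)$, which is $\mathcal F_t$-measurable. For $j\ge k$,

$$|V^n_{t_j}-c_t|=\Big|D_j+h\sum_{k\le i<j}(\beta_iD_i+\alpha_i)\Big|\le C\Theta_{t,t_j}.$$

Now let $s\ge t$ with $s\in[t_j,t_{j+1})$. Under $\mathbb Q^{q^n}$, the drift of $W$ contributes at most $2Nh\le2$ over this step. Therefore

$$|V^n_s-c_t|\le C\,\mathbb E^{q^n}_s\Theta_{t,t_{j+1}}+hL_j\le C\Theta_{t,s}.$$

Using this bound at $s$ and at $t$ proves (3.1). ∎

## Appendix B: Reduction to regular data

Mollify $b$ and $\sigma$ in $x$ at scale $1/j$, with a nonnegative compactly supported kernel. In $g$ and $f$, first replace $x$ by its projection onto the ball of radius $j$, and then mollify in all space variables. The resulting data are regular and converge locally uniformly to the original data.

The projection is $1$-Lipschitz and does not increase the norm. Mollification in $z$ preserves convexity and changes $f(\cdot,0)$ by at most $2K$. Hence (HX0), (HY0) and (HG$_p$) hold with one constant for all $j$. So does the chosen case among (A)–(E), for $j$ large. We enlarge $K$ to this constant.

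The forward processes converge uniformly in time, almost surely along a subsequence, and they have uniformly Gaussian tails. Theorem 2.3 gives convergence of $(Y,Z)$.

Now fix $n$. Since $N\ge3K$, (3.8) shows that the infimum defining $f_N$ is attained in a set that is locally bounded uniformly in $j$. So the truncated drivers converge locally uniformly. By backward induction and dominated convergence, the functions defining $Y^n_k$ and $Z^n_k$ converge locally uniformly, with a common polynomial bound. Therefore $e(n)$ is the limit of the errors for the regular data, and Theorem 4.1 passes to the limit. So do the estimates of Remark 4.5. ∎
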